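\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\notion}[1]{\textbf{\textit{#1}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathfrak{F}}

\begin{document}
\title{A short proof that wired spanning forests\\ on nonunimodular transitive graphs have light trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang proved that the trees of the wired uniform spanning forest on a nonunimodular transitive graph are almost surely light. We give a half-page proof, with an explicit bound. The square root of the weight function is an eigenfunction of simple random walk with eigenvalue less than one, so Wilson's algorithm reduces the theorem to a geometric series.

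For the free uniform spanning forest, we give a short proof of Tang's result on grandparent graphs. We also use the explicit bound to show that his heaviness statement for free products with one edge is false.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ is an infinite connected graph with finite degrees. Uniform spanning trees on larger and larger finite pieces of $G$ converge to the wired or to the free uniform spanning forest (WUSF or FUSF), depending on the boundary condition. These forests go back to Pemantle \cite{Pem}, and their general theory is developed in \cite{BLPS} and \cite[Chapter 10]{LP}. All their trees are infinite. On a nonunimodular graph the vertices carry natural weights, and an infinite tree may still have finite total weight.

Let $\Gamma\subset\Aut(G)$ be a closed transitive subgroup with left Haar measure $|\cdot|$. The \notion{weight} of a vertex $x$ is $m(x):=|\Gamma_x|$, where $\Gamma_x$ is the stabilizer of $x$. A set $C\subset V$ is \notion{light} if $m(C):=\sum_{x\in C}m(x)$ is finite, and \notion{heavy} otherwise. Write $\Delta(x,y):=m(y)/m(x)$, let $P$ be the transition matrix of simple random walk, and let $T_x$ be the tree of $x$ in the WUSF. Our aim is a simple proof of the main theorem of Tang \cite[Theorem 1.1]{Tang}, in the following quantitative form.

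\begin{theorem}\label{thm:light}
Let $\Gamma\subset\Aut(G)$ be closed, transitive and nonunimodular. Almost surely, all trees of the WUSF on $G$ are light. More precisely, $\rho:=\sum_yP(x,y)\Delta(x,y)^{1/2}$ does not depend on $x$, is less than $1$, and satisfies
\begin{equation}\label{eq:main}
\EE\Big[\sum_{y\in T_x}\Delta(x,y)^{1/2}\Big]\le\frac1{(1-\rho)^2}.
\end{equation}
\end{theorem}

The only earlier proof we know is Tang's. It cuts the graph into randomly shifted slabs according to weight, and controls the visits of the walk to each low slab by the law of large numbers and a large deviation estimate \cite[Corollary 4.2]{Tang}. It then bounds the expected size of $T_x$ in each low slab, transfers the bounds to the high slabs by mass transport \cite[Proposition 4.3]{Tang}, and sums over slabs. The alternative sketched in \cite[Remark 4.12]{Tang} also rests on these slab estimates.

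Our proof has none of these steps, and the only theorem on spanning forests that it uses is Wilson's algorithm. Its two ingredients are known, and we prove both. The inequality $\rho<1$ is in \cite[Lemma 4.1]{Tang}, and the modular function was used to bound spectral radii in \cite{SW,SCW}. The two-walk bound \eqref{eq:twopoint} comes from the proof of \cite[Theorem 13.1]{BLPS} and is also in \cite[Lemma 4.4]{Tang}. The exponent $1/2$ is Hutchcroft's critical tilt \cite{Hperc,Hsaw}, and Tang too passes from this exponent to the exponent $1$. The simplification is to test the two-walk bound directly against the eigenfunction $\sqrt m$. We do not recover the finer slab and tail estimates of \cite{Tang}; the theorem does not need them.

The other theorem in the introduction of \cite{Tang}, Theorem 1.3 there, concerns the FUSF on two families of graphs. For the first family, we replace Tang's classification of self-avoiding paths by a comparison with the cone over a tree.

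\begin{theorem}[Tang]\label{thm:gp}
Almost surely, the FUSF on a grandparent graph is a single heavy tree whose branching number exceeds one.
\end{theorem}

The second family consists of the free products $G_0*\ZZ_2$ of a nonunimodular transitive graph with one edge. Tang states that their FUSF trees are heavy whenever the two forests differ. The bound \eqref{eq:main} gives a counterexample.

\begin{proposition}\label{prop:free}
There is a transitive graph $G_0$ with $\Aut(G_0)$ nonunimodular such that, on $G=G_0*\ZZ_2$, the FUSF differs from the WUSF and almost surely all its trees are light with respect to $\Aut(G)$.
\end{proposition}

Pete and Tim\'ar \cite{PT} had already found, by a different construction, a nonunimodular graph on which the two forests differ and the FUSF has light trees.

Section \ref{sec:prelim} fixes definitions and states the standard facts we use. Section \ref{sec:wusf} contains the whole proof of Theorem \ref{thm:light}. Theorem \ref{thm:gp} is proved in Section \ref{sec:gp} and Proposition \ref{prop:free} in Section \ref{sec:free}.

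\section{Preliminaries}\label{sec:prelim}

\subsection{Uniform spanning forests and Wilson's algorithm}

Let $G_n$ be finite connected induced subgraphs increasing to $G$. The FUSF is the weak limit of the uniform spanning trees of $G_n$. The WUSF is the corresponding limit when the vertices outside $G_n$ are glued into one vertex. Neither limit depends on the sequence $G_n$, so both are invariant under $\Aut(G)$.

\notion{Wilson's algorithm} \cite[Theorem 5.1]{BLPS} samples the WUSF of a transient graph as follows. List the vertices in any order and begin with the empty forest. From each vertex in turn, run an independent simple random walk until it hits the current forest, or forever if it never does, and add its chronological loop erasure to the forest. The union of all these paths has the law of the WUSF. Each new path meets the current forest in at most one vertex, so two different trees are never joined.

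\subsection{Nonunimodular transitive graphs}

Stabilizers in $\Gamma$ are compact and open, so $0<m<\infty$. By transitivity, $\{\gamma:\gamma u=v\}$ is a left coset of $\Gamma_u$. Hence
\begin{equation}\label{eq:coset}
|\{\gamma\in\Gamma:\gamma u=v\}|=m(u)\qquad\text{for all }u,v\in V.
\end{equation}
Right translation by $\gamma^{-1}$ multiplies Haar measure by a constant $\chi(\gamma)$, and $\Gamma$ is \notion{nonunimodular} when $\chi\not\equiv1$. Since $\Gamma_{\gamma x}=\gamma\Gamma_x\gamma^{-1}$, we have $m(\gamma x)=\chi(\gamma)m(x)$. Therefore $\Delta(\gamma x,\gamma y)=\Delta(x,y)$, and $m$ is nonconstant when $\Gamma$ is nonunimodular. Finally, $P$ is $\Gamma$-invariant, and it is symmetric because $G$ is regular.

\section{The trees in WUSF are light}\label{sec:wusf}

Let $\Gamma$ be as in Theorem \ref{thm:light}, and put $h:=\sqrt m$.

\begin{lemma}\label{lem:eigen}
We have $Ph=\rho h$ for a constant $\rho<1$.
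\end{lemma}

\begin{proof}
By invariance and transitivity, $\rho=Ph(x)/h(x)=\sum_yP(x,y)\Delta(x,y)^{1/2}$ is the same for all $x$. Integrate the identity $P(x,\gamma x)=P(x,\gamma^{-1}x)$ over $\gamma\in\Gamma$. By \eqref{eq:coset}, this gives $m(x)=\sum_yP(x,y)m(y)$. As $G$ is connected and $m$ is nonconstant, we can choose $x$ with a neighbor of different weight. Since $\sqrt t\le(1+t)/2$, with equality only at $t=1$,
\[
\rho<\sum_yP(x,y)\,\frac{1+\Delta(x,y)}2=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:light}]
The lemma gives $P^n(x,x)\le P^nh(x)/h(x)=\rho^n$, so $G$ is transient. Start Wilson's algorithm with independent walks $X$ from $x$ and $Y$ from $y$. If their ranges are disjoint, then $x$ and $y$ lie in different trees. By the symmetry of $P$,
\begin{equation}\label{eq:twopoint}
\PP[y\in T_x]\le\sum_{i,j\ge0}\PP[X_i=Y_j]=\sum_{i,j\ge0}P^{i+j}(x,y).
\end{equation}
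Multiply by $h(y)$ and sum over $y$:
\[
\EE\Big[\sum_{y\in T_x}h(y)\Big]\le\sum_{i,j\ge0}P^{i+j}h(x)=h(x)\sum_{i,j\ge0}\rho^{i+j}=\frac{h(x)}{(1-\rho)^2}.
\]
This is \eqref{eq:main}. In particular, $m(T_x)\le\big(\sum_{y\in T_x}h(y)\big)^2<\infty$ almost surely. Since $V$ is countable, this holds for all $x$ at once.
\end{proof}

\begin{remark}
For $0<\lambda<1$, the same proof applies to $h=m^\lambda$, using $t^\lambda\le1-\lambda+\lambda t$. So the tilted volume $\sum_{y\in T_x}\Delta(x,y)^\lambda$ has finite mean for these $\lambda$. In particular, $\Delta(x,y)\to0$ along the infinite set $T_x$. The tilted volume is therefore almost surely finite for every $\lambda>0$ and infinite for every $\lambda\le0$, which is \cite[Proposition 4.11]{Tang}.
\end{remark}

\section{FUSF on grandparent graphs}\label{sec:gp}

Fix an end $\xi$ of the $(b+1)$-regular tree $\mathbb T$, where $b\ge2$. Write $v^-$ for the parent of $v$, its neighbor in the direction of $\xi$. The \notion{grandparent graph} $\mathrm{GP}_b$ has the vertices of $\mathbb T$ and the edges $e_v:=\{v,v^-\}$ and $g_v:=\{v,v^{--}\}$. Its degree is $D=b^2+b+2$. Its automorphisms are those of $\mathbb T$ that fix $\xi$, and $\Delta(v,v^-)=b$; see \cite[Sections 7.1 and 8.2]{LP}. Let $\FF$ be its FUSF, and let $\ell_v\in[1,\infty]$ be the distance from $v$ to $v^-$ in $\FF$.

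\begin{lemma}\label{lem:cone}
For all $v$ and all integers $k\ge0$, we have $\PP[\ell_v>k]\le\big(\frac{b+1}{b+2}\big)^k$.
\end{lemma}

\begin{proof}
Let $S$ be a ball in $\mathbb T$ centered at $v$, and let $t$ be its vertex nearest to $\xi$. The subgraph $G_S$ of $\mathrm{GP}_b$ induced on $S\cup\{t^-\}$ has the edges $e_u$ for $u\in S$ and $g_u$ for $u\in S\setminus\{t\}$. Define a second graph $C_S$ on $S\cup\{\partial\}$ with the same edge labels: now $e_u$ joins $u$ to $\partial$, and $g_u$ joins $u$ to $u^-$. Thus $C_S$ is the cone over the tree $S$.

We show that the two graphs have the same cycles, that is, they are $2$-isomorphic in the sense of Whitney \cite{Whi}. Both are connected, with $|S|+1$ vertices and $2|S|-1$ edges, so their cycle spaces modulo $2$ have dimension $|S|-1$. In both, the $|S|-1$ sets $\{e_u,g_u,e_{u^-}\}$ with $u\in S\setminus\{t\}$ are triangles. These triangles are linearly independent, since each $g_u$ lies in only one. Hence the cycle spaces coincide, and so do their minimal nonempty elements, the cycles.

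It follows that $G_S$ and $C_S$ have the same spanning trees. In each spanning tree, the path joining the endpoints of $e_v$ has the same length in both graphs, because it is either $e_v$ itself or forms a cycle with $e_v$. In the uniform spanning tree of $C_S$, this path has the law of the loop erasure of simple random walk from $v$ stopped at $\partial$ \cite{Pem}. At each step that walk moves to $\partial$ with probability at least $1/(b+2)$. This proves the bound for $G_S$. The event $\{\ell_v>k\}$ depends on finitely many edges, so the bound persists as $S$ increases to $\mathbb T$.
\end{proof}

Root an infinite tree at $x$, and let $|e|$ be the distance from $x$ to the farther endpoint of an edge $e$. A \notion{cutset} is a set of edges that meets every ray from $x$. The \notion{branching number} is the supremum of those $\lambda\ge1$ for which $\sum_{e\in\Pi}\lambda^{-|e|}$ is bounded away from zero over all cutsets $\Pi$.

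\begin{proof}[Proof of Theorem \ref{thm:gp}]
By Lemma \ref{lem:cone}, almost surely every vertex is connected to its parent in $\FF$. So $\FF$ is a spanning tree, and it is heavy because $m$ is unbounded.

Independently of $\FF$, put $v_0=x$ and let $v_n$ be a uniformly chosen child of $v_{n-1}$. For every value of this ray, some automorphism maps $v_n$ to $v_{n+1}$ for all $n$. Hence $(\ell_{v_n})_{n\ge1}$ is stationary, and it has finite mean by Lemma \ref{lem:cone}. Put $s_n:=\ell_{v_1}+\dots+\ell_{v_n}$. By the ergodic theorem, almost surely $s_n/n$ has a finite limit, and so $\ell_{v_n}/n\to0$. Fix $\varepsilon>0$ with $\theta:=D^\varepsilon/b<1$. The events
\[
A_K:=\{s_n\le Kn\text{ and }\ell_{v_n}\le\varepsilon n+K\text{ for all }n\ge1\},\qquad K=1,2,\dots,
\]
have union of probability one. So for almost every $\FF$ there is a $K$ with $\PP[A_K\mid\FF]>0$. Fix such $\FF$ and $K$, and let $\Pi$ be a cutset of $\FF$.

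The component of $x$ in $\FF\setminus\Pi$ is finite by K\H{o}nig's lemma. So for some $n$, the path in $\FF$ from $v_{n-1}$ to $v_n$ contains an edge $e\in\Pi$. On $A_K$, this forces $|e|\le s_n\le Kn$, and it places $v_n$ within distance $\varepsilon n+K$ of both endpoints of $e$. At most $D^{\varepsilon n+K+1}$ vertices are that close to $e$, and each equals $v_n$ with probability at most $b^{-n}$. Therefore
\[
0<\PP[A_K\mid\FF]\le\sum_{e\in\Pi}\ \sum_{n\ge|e|/K}D^{K+1}\theta^n\le\frac{D^{K+1}}{1-\theta}\sum_{e\in\Pi}\theta^{|e|/K}.
\]
Thus the branching number of $\FF$ is at least $\theta^{-1/K}>1$.
\end{proof}

\section{FUSF on free products with $\ZZ_2$}\label{sec:free}

The free product $G_0*\ZZ_2$ consists of copies of $G_0$ joined by bridges in a tree-like way, with exactly one bridge at each vertex. To compute weights we use the formula $\Delta(x,y)=|\Gamma_yx|/|\Gamma_xy|$, a ratio of orbit sizes. It holds because $\Gamma_x\cap\Gamma_y$ has index $|\Gamma_xy|$ in $\Gamma_x$ and index $|\Gamma_yx|$ in $\Gamma_y$. In this section all weights refer to full automorphism groups.

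\begin{proof}[Proof of Proposition \ref{prop:free}]
Let $G_0$ be the Cartesian product $\mathrm{GP}_9\,\square\,\ZZ$.

\emph{Step 1: the forests on $G_0$.} The $\ZZ$-edges are exactly the edges in no triangle, so automorphisms permute the layers $\mathrm{GP}_9\times\{k\}$. Every automorphism of a layer extends to $G_0$, so on each layer $\Delta$ is that of $\mathrm{GP}_9$. A reflection reverses any given $\ZZ$-edge, so $\Delta=1$ along such edges. Thus a vertex has $1,1,2,9,81$ neighbors of relative weight $81,9,1,\frac19,\frac1{81}$ respectively, and
\[
\rho=\frac{9+3+2+3+9}{94}=\frac{13}{47}.
\]
By \eqref{eq:main}, the WUSF on $G_0$ satisfies
\[
a:=\EE\Big[\sum_{y\in T_x\setminus\{x\}}\Delta(x,y)^{1/2}\Big]\le\Big(\frac{47}{34}\Big)^2-1<1.
\]

The FUSF and the WUSF of a graph agree if and only if every harmonic function of finite Dirichlet energy is constant \cite[Theorem 7.3]{BLPS}. A standard argument verifies this for $G_0$. If $f$ is such a function, then $f(v,k+1)-f(v,k)$ is harmonic and square summable, so it vanishes by the maximum principle. Then $f$ is the same on all layers, and finite energy makes it constant. So the two forests agree on $G_0$.

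\emph{Step 2: the forests on $G=G_0*\ZZ_2$.} Since $G_0$ has no bridges, automorphisms of $G$ permute the copies of $G_0$. Every isomorphism between copies extends to $G$, and every bridge is reversed by some automorphism. Hence $\Delta$ agrees with that of $G_0$ on each copy and equals $1$ across bridges.

A spanning tree of a ball of $G$ consists of the bridges of $G$ in that ball, together with an arbitrary spanning tree of the part of each copy in the ball. So the FUSF on $G$ consists of all the bridges and of independent FUSFs on the copies. On the other hand, both sides of a bridge are transient. With positive probability, independent walks from its two endpoints never cross it, and then Wilson's algorithm omits it from the WUSF. So the two forests on $G$ differ.

\emph{Step 3: lightness.} Consider the FUSF tree of $x$ in $G$, on the side of the bridge at $x$ that contains $x$. Call $x$ the entry point of generation $0$. Given an entry point $u$ of generation $k$, let $K_u$ be the tree of $u$ within its own copy of $G_0$. For each $y\in K_u\setminus\{u\}$, the other endpoint of the bridge at $y$ is an entry point of generation $k+1$, and it has the same weight as $y$.

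The copies are independent, so by Step 1 the sum of $\Delta(x,u)^{1/2}$ over the entry points of generation $k$ has mean $a^k$. The sets $K_u$ partition this side of the tree. So the sum of $\Delta(x,y)^{1/2}$ over this side has mean $\sum_{k\ge0}a^k(1+a)<\infty$, and the same holds for the other side. As in Section \ref{sec:wusf}, all trees are almost surely light.
\end{proof}

\begin{remark}
The heaviness claim in \cite{Tang} comes from Proposition 6.3 there, whose proof applies Biggins' theorem to a branching random walk with Laplace transform $\lambda(\alpha)=\EE[\sum_ie^{-\alpha X_i}]$. That theorem requires $\alpha\lambda'(\alpha)/\lambda(\alpha)<\log\lambda(\alpha)$, where $\lambda'(\alpha)=-\EE[\sum_iX_ie^{-\alpha X_i}]$ is the derivative. In \cite{Tang} the condition is checked with this minus sign missing, as it is in the definition in the arXiv version of \cite{Lyons}. Our example does not affect Tang's statement on the branching number for free products.
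\end{remark}

\end{document}
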